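\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\hol}{\mathcal O}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Singular locus in every characteristic]{Cyclic covers of stable curves and the irreducible components of $\Sing(\Mbar_{g,n})$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The main goal of this paper is to list, without repetitions, the irreducible components of the singular locus of the coarse moduli space $\Mbar_{g,n}$. We do this over an algebraically closed field of any characteristic $p\ge0$, whenever $g+n\ge4$ (Theorem \ref{main}).

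The second goal, on which the first depends, is to list the irreducible components of the space of stable pointed curves with an automorphism of prime order $\ell$. This is done for all $g,n,\ell$, including $\ell=p$ (Theorem \ref{pairs}).

The singular points of $\mathfrak M_g$ were determined by Rauch \cite{Ra} over $\mathbb C$, and by Popp \cite{Po} and L{\o}nsted \cite{Lo} in positive characteristic. Over $\mathbb C$, Cornalba \cite{Co} found the components of $\Sing(\mathfrak M_g)$. Catanese \cite[Theorems 4.10 and 4.14]{Ca} then studied both of our problems for unpointed complex stable curves, and Li \cite{Li} extended his parameter spaces to composite order. The components of $\Sing(\Mbar_{g,n})$ of codimension two are discussed by Fantechi and Massarenti \cite{FM}. For $\ell=p$ the equivariant deformation theory is developed in \cite{BMe,BMa}, and the case of a quotient of genus zero is treated by Maugeais \cite{Ma} and by Pries and Zhu \cite{PZ}.

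From \cite{Ca} we take the description of pairs by decorated graphs and the reduction to automorphisms which move only one component. Most components of $\Sing(\Mbar_{g,n})$ are of this kind, but positive characteristic brings two new features.

First, a node at which an automorphism of order $p$ moves both branches can always be smoothed. A component on which the automorphism is trivial is rigid if it has positive genus or two marked points; otherwise it can be smoothed away.

Second, in characteristic $2$ there is a further series of components. Their generic curves have no automorphisms other than products of elliptic tail involutions. In every other characteristic such curves are smooth points of the moduli space.

Even for $p=0$ and $n=0$ our list differs from that of \cite{Ca}, which needs the corrections described in Remark \ref{compare}.

Section 1 contains the gluing tools. Section 2 proves irreducibility for smooth covers, and Section 3 finds the generic covers which have further automorphisms. Section 4 treats stable covers. In Section 5 we determine the singular points, and in Section 6 the components. The last section says what remains open.

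\section{Deformations by gluing}

Let $k$ be algebraically closed of characteristic $p\geq0$, and let $\Mbar_{g,n}$ be the coarse space of the moduli stack over $k$. Automorphisms of a pointed curve fix each marked point. The \emph{special points} on the normalization of a component are the marked points and the branches of nodes. We enlarge $k$ when convenient. The \emph{generic} member of an irreducible family is its geometric generic fibre.

We call $C'$ a \emph{generization} of $C$ if they are the geometric generic and special fibres of a family over a discrete valuation ring. We use the same word for curves with an automorphism. The schemes of isomorphisms of stable curves are finite and unramified \cite{DM,Kn}, so specialization gives an injection $\Aut(C')\to\Aut(C)$. This also holds if the marked points may be permuted.

We recall two standard facts. A generic pointed curve has no nontrivial automorphism unless $(g,n)=(1,1)$ or $(2,0)$, when the group has order $2$. Its marked points can be permuted nontrivially only if $(g,n)$ is $(0,3)$, $(1,2)$ or $(0,4)$, in the last case by the double transpositions.

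We construct deformations by formal patching (see \cite{HS,BMe}). Let $S$ be a finite subset of a projective nodal curve $C$. For each point of $S$ take a flat deformation over $k[[t]]$ of its complete local ring, trivialized on each punctured branch. These glue to the constant deformation of $C\setminus S$. By Grothendieck's existence theorem the result is algebraic. So are automorphisms, and meromorphic functions with horizontal poles, which are given compatibly on the pieces. If $x,y$ are formal coordinates on the branches of a node, the deformation $k[[t,x,y]]/(xy-t^c)$ is called \emph{plumbing}.

The following existence statement is related to Osserman's count of maps with given ramification \cite{Os}. We prove it directly.

\begin{lemma}\label{function}
Let $1\le m_1,\dots,m_r<p$, and let $a_1,\dots,a_r$ be algebraically independent over $k$. Over $K=\overline{k(a_1,\dots,a_r)}$ there is a separable $f\in K(u)$ which has a pole of order $<p$ at $\infty$, is finite with ramification index $m_i$ at $a_i$, and is unramified elsewhere.
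\end{lemma}

\begin{proof}
For $r=1$ take $(u-a_1)^{m_1}$. Suppose that $f$ works for $a_1,\dots,a_{r-1}$ and has a pole of order $\nu$ at $\infty$. Put $\nu'=|\nu-m_r|+1$. Then $(\nu,m_r,\nu')$ is a permutation of a triple $(i,j,i+j-1)$ with $i+j-1<p$.

The polynomial $\int_0^w w^{i-1}(1-w)^{j-1}dw$ has indices $i,j,i+j-1$ at $0,1,\infty$ and is unramified elsewhere. Its value at $1$ is $(i-1)!(j-1)!/(i+j-1)!\ne0$. Composing with M\"obius maps, we get a function $\phi$ which fixes $0,1,\infty$, has indices $\nu,m_r,\nu'$ there, and is unramified elsewhere.

Join the point $\infty$ of the first line to the point $0$ of the second. Choose coordinates with $f=x^{-\nu}$ and $\phi=y^\nu$, and plumb by $xy=t$. Then $t^\nu f$ and $\phi$ glue to a function on the generic fibre, which is a line. This function is unramified at the points specializing to the node, where it equals $y^\nu$. So it has the required behaviour at the sections $a_1,\dots,a_{r-1},1,\infty$ and no other ramification.

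Take a coordinate which has its pole on the last section and reduces to $u$ on the first line. The other sections become $a_i+O(t)$, for $i<r$, and an element of negative valuation. These $r$ elements are algebraically independent over $k$. By the Nullstellensatz a solution exists over the algebraic closure of the field they generate.
\end{proof}

\section{Cyclic covers of smooth curves and their invariants}

Let $\ga$ be an automorphism of prime order $\ell$ of a smooth curve $X$. Put $G=\langle\ga\rangle$, and let $h$ be the genus of $Y=X/G$. Let $P_1,\dots,P_s$ be the fixed points and $Q_1,\dots,Q_s$ their images. We attach an invariant $m_j$ to each $P_j$.

In the \emph{tame} case $\ell\ne p$, we fix a primitive $\ell$-th root of unity $\zeta$. Then $m_j\in(\ZZ/\ell)^*$ is the local monodromy: $\ga^{m_j}$ acts on the tangent line by $\zeta$. We put $e=s$.

In the \emph{wild} case $\ell=p$, $m_j$ is the ramification jump. It is prime to $p$, and there is a formal coordinate $x$ at $P_j$ with $\ga(x^{-m_j})=x^{-m_j}+1$. We put $e=\sum(m_j+1)$.

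In both cases
\begin{equation}\label{RH}
2g(X)-2=\ell(2h-2)+(\ell-1)e .
\end{equation}

\begin{defin}
The \emph{datum} of $(X,\ga)$ is $(h;m_1,\dots,m_s)$. Such a sequence is \emph{admissible} if \eqref{RH} gives $g(X)\ge1$, if $s\ge1$ when $h\le1$, and if moreover $\sum m_j=0$ (tame case) or all $m_j<p$ (wild case).
\end{defin}

Over $\mathbb C$ the next result is in \cite{Co,Ca}. The wild case with $h=0$ is in \cite{PZ}.

\begin{theo}\label{smooth}
The pairs $(X,\ga)$ with numbered fixed points and a given admissible datum form a nonempty irreducible family with $3h-3+e$ moduli.
\end{theo}

\begin{proof}
Let $s=0$. The covers correspond to the nonzero elements of $H^1(Y,\ZZ/\ell)$, and their space is \'etale over the moduli stack of $Y$. The monodromy is transitive on these elements. Indeed it is the full symplectic group if $\ell\neq p$ \cite[\S5]{DM}, and it is $GL_h(\FF_p)$ over the ordinary locus if $\ell=p$ \cite{Ek,AP}.

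Let $s\ge1$ and $\ell\ne p$. A cover is given by a line bundle $L$ with $L^{\ell}\cong\hol(\sum m_jQ_j)$. Thus the space of covers is finite \'etale over the space of the $(Y,Q_1,\dots,Q_s)$. If only $Q_1$ varies, it is the pull-back of multiplication by $\ell$ on the Jacobian $J$ along $Q_1\mapsto m_1Q_1+\text{const}$. This pull-back is connected, because $H^1(J,\ZZ/\ell)\cong H^1(Y,\ZZ/\ell)$ and $\ell\nmid m_1$.

Let $s\ge1$ and $\ell=p$. Let $V$ be the space of principal parts of order $\le m_j$ at the points $Q_j$. Let $\delta:V\to H^1(\hol_Y)$ be the coboundary and $F$ the Frobenius map. A cover has an equation $z^p-z=\phi$. Since $m_j<p$, the collection of all principal parts of $\phi$ can be written uniquely as $b-(c^p-c)$, where $b\in V$ and $c$ is a collection of principal parts. Changing the equation changes $c$ by the principal parts of a function. Hence the covers correspond bijectively to the points of
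$$N=\{(a,b)\in H^1(\hol_Y)\times V:\ (F-1)a=\delta b\}$$
at which $b$ has orders exactly $m_j$; here $a$ is the class of $c$.

As $(Y,Q_j)$ varies, the spaces $N$ form a space \'etale over a vector bundle of rank $\sum m_j$ on the stack of $s$-pointed smooth curves of genus $h$. Locally on this space the covers form a smooth family, since near $Q_j$ they are given by $z^p-z=(\text{unit})\cdot u^{-m_j}$. This gives the number of moduli. It remains to show that $N$ is connected when $Q_1$ is general.

The map $N\to V$ is a torsor under $\ker(F-1)$. Suppose that $N$ is disconnected. Then some nonzero character $\chi:\ker(F-1)\to\FF_p$ induces a trivial torsor. Extend $\chi$ to the linear form $\lambda$ on $H^1(\hol_Y)$ with $\lambda\circ F=\lambda^p$. The induced torsor is $z^p-z=\lambda(\delta b)$, so $\lambda\circ\delta=0$. By Serre duality, the nonzero regular differential corresponding to $\lambda$ vanishes at $Q_1$. There are finitely many $\chi$, so this excludes only finitely many $Q_1$.
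\end{proof}

From \eqref{RH} we get
\begin{equation}\label{moduli}
3h-3+e\ \begin{cases}=2g(X)-1-h\ \ge\ \frac32(g(X)-1)&\text{if }\ell=2,\\
=g(X)-1&\text{if }\ell=3,\\
\le g(X)-1&\text{if }\ell\ge5.\end{cases}
\end{equation}

\section{Automorphisms of a generic cover}

The following table lists some admissible data, each with a permutation $\pi$ of the fixed points. The tame data are those which occur in Cornalba's theorem \cite{Co}, \cite[Theorem 3.4]{Ca}.
$$
\begin{array}{c|l|l|l}
\text{row}&\text{case}&\text{datum}&\pi\\ \hline
1&\text{tame}&(2;\emptyset)&\text{id}\\
2&\text{tame}&(1;a,-a)&(12)\\
3&\text{tame}&(0;a,-a,b,-b),\ (0;a,a,-a,-a)&(12)(34)\\
4&\text{tame}&(0;a,a,-2a)&(12)\\
5&\text{tame}&(0;a,\lambda a,\lambda^2a),\ \ \lambda^2+\lambda+1=0&(123)\\
6&\text{wild}&(2;\emptyset),\ (1;1)&\text{id}\\
7&\text{wild, $p$ odd}&(0;2),\ (0;3),\ (0;1,1)&\text{id}\\
8&\text{wild, $p=2$}&(0;1,1)&(12)
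\end{array}
$$

\begin{lemma}\label{extra}
Let $(X,\ga)$ have a datum from the table, other than $(2;\emptyset)$ with $\ell=2$. Then $X$ has an automorphism $\alpha\notin G$ inducing $\pi$. It has order $3$ in row $5$, and order $2$ otherwise.
\end{lemma}

\begin{proof}
In rows 3--5, a M\"obius map of $Y$ induces $\pi$. It multiplies the sequence $(m_j)$ by a constant, so it lifts to $X$.

Let $h\ge1$ and $\ell$ be odd. Take the involution $\iota$ of $Y$ with rational quotient which induces $\pi$ on the $Q_j$. If $c\in H^1(k(Y),\ZZ/\ell)$ is the class of the cover, then $c+\iota^*c$ is unramified. It is the pull-back of a class on $Y/\iota=\PP^1$, which is also unramified since $\ell$ is odd, and hence is zero. So $\iota$ lifts.

In these cases the lift can be chosen of the stated order whenever that order is different from $\ell$.

In row 7 the curves are $z^p-z=x^2$, $x^3+cx$ and $x+c/x$. We take $\alpha(x,z)=(-x,z)$ for the first and $\alpha(x,z)=(-x,-z)$ for the other two.

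If $X$ is elliptic in row 3, 5 or 8, we take a translation. There remain rows 2 and 6 with $\ell=2$ and $g(X)=2$. Here we take the hyperelliptic involution, which commutes with $\ga$. In row 2 it exchanges the fixed points, because for $p\ne2$ the stabilizer of a point cannot contain $(\ZZ/2)^2$.
\end{proof}

\begin{prop}\label{generic}
Let $(X,\ga)$ be generic with an admissible datum. Let $\Sigma$ be a set of fixed points of $\ga$, nonempty if $g(X)=1$. Let $A\supsetneq G$ be a finite group of automorphisms of $X$ preserving $\Sigma$. Then, for a suitable numbering of the fixed points, the datum is in the table and some element of $A$ agrees with $\pi$ on $\Sigma$.
\end{prop}

\begin{proof}
{\bf Case $h=0$.} We first show that the normalizer of $G$ in $A$ is larger than $G$; compare \cite[Proposition 3.2]{Ca}. Suppose not. By Frobenius' theorem $A=K\rtimes G$, where $K\ne1$ has order prime to $\ell$ and no nontrivial element of $K$ normalizes $G$.

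Over each fixed point of $G$ on $X/K$ lies exactly one fixed point of $G$ on $X$. There is one because the fibre has cardinality prime to $\ell$. If $P$ and $\kappa P$ are both fixed, with $\kappa\in K$, then $G$ and $\kappa^{-1}G\kappa$ are Sylow subgroups of the stabilizer $K_P\rtimes G$. So they are conjugate under $K_P$, which forces $\kappa\in K_P$.

In the wild case $G$ is normal in this stabilizer. Hence $K_P=1$, and the jump at $P$ equals the jump at its image. In both cases, therefore, $X$ and $X/K$ have the same $e$. Both have rational quotient by $G$, so they have the same genus by \eqref{RH}. This is impossible if $g(X)\ge2$. If $g(X)=1$, then $K$ acts freely. But $K$ preserves $\Sigma$, so by the uniqueness above it fixes each point of $\Sigma$. This is again a contradiction.

So some element of $A$ induces a M\"obius map $\beta$ of prime order on $Y$.

In the tame case $\beta$ permutes the generic points $Q_j$ and multiplies $(m_j)$ by a constant $\lambda$. Hence either $s=3$, or $s=4$ and $\beta$ is a double transposition. Since $\sum m_j=0$, a double transposition gives row 3 (with $\lambda=\pm1$), a transposition gives row 4, and a $3$-cycle gives row 5.

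In the wild case write $X$ as $z^p-z=\phi(x)$, where $\phi$ has poles of orders $m_j<p$. Then $\phi\circ\beta=\lambda\phi+\text{const}$ with $\lambda\in\FF_p^*$.
\begin{itemize}
\item If $s\ge3$, there are finitely many candidates for $\beta$. Each moves a pole, which is incompatible with generic principal parts.
\item If $s=1$ and $m=m_1\ge4$, normalize $\phi=x^m+c_2x^{m-2}+c_3x^{m-3}+\cdots$ with $c_2c_3\neq0$. Then $\beta(x)=ux$ with $u^2=u^3=1$, a contradiction.
\item If $s=2$ and $m_1\ge2$, write $\phi=\sum_{-m_2}^{m_1}c_ix^i$. If $\beta(x)=ux$, then $u=u^2=\lambda$, so $u=1$. If $\beta(x)=u/x$, then $m_1=m_2$ and $(c_{-1}/c_1)^2\in\FF_p^*\cdot c_{-2}/c_2$, which fails generically.
\end{itemize}
This leaves rows 7 and 8. In row 8 we have $\lambda=1$, so $\beta$ must exchange the poles.

\smallskip
{\bf Case $h\ge1$.} For the data in rows 1 and 6 there is nothing to prove, so we exclude them. Take a cover $X_0$ over $k$ with datum $(h-1;m_1,\dots,m_s)$, and independent generic points $z_1,z_2$ on it. Identify $\ga^iz_1$ with $\ga^iz_2$ for every $i$. Equivariant plumbing smooths this curve to a cover with the given datum. By Theorem \ref{smooth}, $A$ therefore embeds in the group of automorphisms of $X_0$ which preserve $\Sigma$ and $O=Gz_1\cup Gz_2$.

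If $(X_0,\Sigma)$ has finitely many automorphisms, this group is $G$, since $z_1,z_2$ are generic and independent. So $X_0$ is either elliptic with $\Sigma=\emptyset$, or rational. As rows 1 and 6 are excluded, in the first case $\ga$ has a fixed point, which we take as the origin. In the second case we are in row 2, and $\ga$ is a rotation $z\mapsto\zeta' z$. Here we may assume $\infty\in\Sigma$, as there is nothing to prove if $\Sigma=\emptyset$.

Let $\alpha\in A$; in the rational case assume that $\alpha$ fixes $\infty$. Then $\alpha(z)=uz+c$, where $u$ is a group automorphism of finite order, and so is defined over $k$. The difference $\alpha(\ga z_1)-\alpha(z_1)=u(\ga z_1-z_1)$ is algebraic over $k(z_1)$. A difference of two distinct points of $O$ has this property only if both lie in $Gz_1$. Hence $\alpha(z_1)=\ga^iz_1$, and likewise $\alpha(z_2)=\ga^jz_2$. Thus $c=(\ga^i-u)z_1=(\ga^j-u)z_2$, which gives $\alpha=\ga^i$.

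Since $A\neq G$, we are in row 2 and some element of $A$ exchanges the two points of $\Sigma$.
\end{proof}

\section{Spaces of cyclic covers of stable curves}

In this section $g,n$ are arbitrary with $2g-2+n>0$. A \emph{pair} $(C,\ga)$ is a stable $n$-pointed curve of genus $g$ with an automorphism of prime order $\ell$. The stack of pairs is finite over the stack of stable curves. A component of $C$ is \emph{inert} if $\ga$ is the identity on it, and \emph{active} if $\ga$ preserves it but is not the identity on it.

\begin{defin}
A pair is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $\ga$ preserves each component and each branch of each node.
\item[(A2)] No node has both branches on inert components.
\item[(A3)] If $\ell\neq p$: when both branches of a node lie on active components, their monodromies satisfy $m+m'\ne0$.
\item[(A4)] If $\ell=p$: no node has both branches on active components, and all jumps are less than $p$. Moreover $2g_i+n_i\ge2$ for every inert component, where $g_i$ is its genus and $n_i$ its number of marked points.
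\end{itemize}
The \emph{type} $\Ga$ of an admissible pair consists of the dual graph with its marked legs, the genus of each inert component, the datum of the normalization of each active component, and the assignment of fixed points to the special points of each active component.
\end{defin}

The data which occur are admissible. Indeed, all special points of an active component are fixed, while an automorphism of $\PP^1$ has at most two fixed points. Conversely, every stable graph decorated in this way, with an active vertex and subject to (A2)--(A4), occurs. By Theorem \ref{smooth} the pairs of type $\Ga$ form an irreducible family of dimension
\begin{equation}\label{dim}
\dim\Ga=\sum_{\rm inert}(3g_i-3+n_i+r_i)+\sum_{\rm active}(3h_j-3+e_j),
\end{equation}
where $r_i$ is the number of nodes on the $i$-th inert component.

The next three lemmas concern the case $\ell=p$. The first is essentially \cite[\S4]{PZ}.

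\begin{lemma}\label{split}
A fixed point with jump $m>p$ on the normalization of an active component can be split, by a deformation of the pair, into two fixed points.
\end{lemma}

\begin{proof}
Let $\ga(x^{-m})=x^{-m}+1$, and put $P=x^{m-p}(x-t)^p$. We look for an automorphism $x\mapsto x(1+P\eta)$ of $k[[t,x]]$ sending $1/P$ to $1/P+1$. The condition is
$$(1+P)(1+P\eta)^{m-p}(1+x^mP^{p-1}\eta^p)=1 .$$
Subtract $1$ and divide by $P$. Modulo $(t,x)$ the equation becomes $1+m\eta=0$, so Hensel's lemma gives a solution $\eta$, which is a unit.

On the punctured disc $P=x'^m$, where $x'=x(1-t^p/x^p)^{1/m}$. In the coordinate $x'$ the action is constant, so we can patch. The fixed sections are $x=0$ and $x=t$. If the point is special, we keep the marking or the node on the section $x=0$.
\end{proof}

\begin{lemma}\label{absorb}
Let $T\cong\PP^1$ be an inert component of a semistable curve with an automorphism $\ga$ of order $p$. Suppose that $T$ meets active components at $a_1,\dots,a_r$, with jumps $m_i<p$ on the other branches, and that $T$ has at most one further special point, $\infty$. Assume that the $a_i$ are generic, or that all $m_i=1$. Then these $r$ nodes can be smoothed equivariantly.
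\end{lemma}

\begin{proof}
Take $f$ as in Lemma \ref{function}, or $f=u$ if all $m_i=1$. Choose coordinates $y_i$ at $a_i$ with $y_i^{m_i}=f-f(a_i)$. On the other branches choose $x_i$ with $\ga(x_i^{-m_i})=x_i^{-m_i}+1$. Put $M=\prod m_i$ and plumb by $x_iy_i=t^{M/m_i}$. On the $i$-th plumbed piece let $\ga$ act by
$$x_i\mapsto x_i(1+x_i^{m_i})^{-1/m_i},\qquad y_i\mapsto y_i(1+x_i^{m_i})^{1/m_i}.$$
This agrees with the constant action on the active branch, and it sends $y_i^{m_i}$ to $y_i^{m_i}+t^M$.

On the constant formal deformation of $T\setminus\{a_i\}$ there is a unique automorphism, trivial modulo $t$, with $f\mapsto f+t^M$. This is clear where $f$ is finite and \'etale. At a pole we have $f=w^{-j}$ with $p\nmid j$, and the automorphism is $w\mapsto w(1+t^Mw^j)^{-1/j}$. By uniqueness it has order $p$ and agrees with the action on the plumbed pieces. It fixes the section $\infty$, so a marking or a node can be kept there. On the remaining part of the curve we use the constant action.
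\end{proof}

For a pair satisfying (A1), put $d=\sum_{\rm active}(g_j-h_j)$, where $g_j$ is the geometric genus.

\begin{lemma}\label{defect}
If two pairs satisfy {\rm(A1)} and one is a generization of the other, they have the same $d$. For an admissible type with $\ell=p$,
\begin{equation}\label{wilddim}
\dim\Ga=g-d-1+\frac{2d}{p-1}+\sum_{\rm inert}(2g_i-2+n_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ne p$ be a prime. Then $2d$ is the codimension of the invariants in $H^1(C,\mathbb Q_q)$. The specialization map to the cohomology of a generization is injective. Its cokernel embeds in the sum of the lines of vanishing cycles at the smoothed nodes \cite[Exp.~XV]{SGA}. The action of $\ga$ on these lines is trivial, since it preserves the branches. This proves the first claim.

By (A2) and (A4) the number of nodes is $\sum r_i$. Hence
$$g-d-1=\sum(g_i-1+r_i)+\sum(h_j-1).$$
By \eqref{RH} we have $2d/(p-1)=\sum(2h_j-2+e_j)$. Substituting in \eqref{dim} gives \eqref{wilddim}.
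\end{proof}

\begin{theo}\label{pairs}
For every $p$, $\ell$, $g$ and $n$, the irreducible components of the stack of pairs are the closures of the families of admissible pairs of a fixed type. Different types give different components.
\end{theo}

\begin{proof}
Let $(C,\ga)$ be the generic pair of a component. No deformation can smooth one of its nodes or split one of its fixed points. We show that it is admissible.

Plumbing smooths equivariantly a free orbit of nodes, and a node with two inert branches. It also smooths a node whose branches are exchanged; in that case $\ell=2$, and we use $y=\ga(x)$. This gives (A1) and (A2). In the tame case, plumbing in linearizing coordinates smooths a node with $m+m'=0$, which gives (A3).

In the wild case all jumps are less than $p$, by Lemma \ref{split}. If a node had two active branches, we could insert an inert line at it, apply Lemma \ref{absorb} and contract the line again. This would smooth the node. Finally, the special points of an inert component can be moved freely, so they are generic. Lemma \ref{absorb} then excludes rational inert components with at most one marked point. This gives (A4).

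It remains to prove the following: if the generic pair $(C,\ga)$ of type $\Ga$ has a generization of type $\Ga'$, then $\Ga=\Ga'$.

In the tame case, consider the universal deformation of $C$. The automorphism $\ga$ multiplies the parameter of each node by a unit whose value at the origin is not $1$. So every node persists on the fixed locus of $\ga$, and the type is constant there.

In the wild case, each inert component of the generization specializes to a connected union of inert components of $C$. By (A2) this is a single smooth component, which has the same genus and the same markings. So the sum in \eqref{wilddim} for $\Ga'$ runs over some of the terms of the sum for $\Ga$. These terms are nonnegative by (A4). By Lemma \ref{defect}, $\dim\Ga'\le\dim\Ga$. Hence the two families have the same generic point.
\end{proof}

\section{The singular points of $\Mbar_{g,n}$}

The space $\Mbar_{0,n}$ is smooth. From now on we assume $g\ge1$ and $g+n\ge4$.

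A \emph{tail} is an unmarked irreducible component of arithmetic genus $1$ which meets the rest of the curve in one point. Each tail $E_i$ has a unique involution $\sigma_i$ fixing that point, and we extend it by the identity. These involutions generate a normal elementary abelian $2$-subgroup $R(C)$ of $\Aut(C)$. Tails specialize to tails, so $R(C')\subset R(C)$ for every generization $C'$.

\begin{defin}
Let $Z$ be a component which is not a tail. Let $g_Z$ be its geometric genus, and $s_Z$ the number of its special points at which no tail is attached. We call $Z$ \emph{loose} if $2g_Z-2+s_Z\le0$.
\end{defin}

Let $w(Z)$ be the degree on $Z$ of the dualizing sheaf twisted by the marked points. Then $Z$ is loose exactly when $w(Z)$ is at most the number of tails meeting $Z$. Since $w$ is positive on each component, additive, and preserved by specialization, a specialization of a curve with a loose component also has one.

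\begin{theo}\label{points}
The point $[C]\in\Mbar_{g,n}$ is singular if and only if $\Aut(C)\ne R(C)$, or $p=2$ and $C$ has a loose component.
\end{theo}

\begin{proof}
Let $(B,\mathfrak m)$ be the universal deformation ring of $C$. It is regular, and the complete local ring at $[C]$ is $B^{\Aut(C)}$. Let $E_1,\dots,E_c$ be the tails, and let $t_i\in B$ be the parameter of the node attaching $E_i$. The involution of a tail extends to families, so $\sigma_i$ is the identity modulo $t_i$. The group $R=R(C)$ preserves each ideal $(t_i)$.

\smallskip
{\bf Step 1: ramification in codimension one.} The codimension of an admissible type is the number of nodes plus a contribution from each active component. Suppose that this component has geometric genus $g_j$ and $\nu_j$ special points. By \eqref{moduli} it contributes $g_j-2+h_j+\nu_j$ if $\ell=2$, and at least $2g_j-2+\nu_j>0$ if $\ell\ge3$.

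As $g+n\ge4$, the codimension is at least $2$, except for the involution of a curve with one node and one tail. The generic such curve has exactly two automorphisms. By Theorem \ref{pairs}, $\Aut(C)$ therefore acts faithfully on $B$, and the only nontrivial inertia groups at primes of height one are the groups $\langle\sigma_i\rangle$ at $(t_i)$.

In particular $B^R$ is \'etale in codimension one over $B^{\Aut(C)}$. If the latter ring is regular, purity of the branch locus gives $\Aut(C)=R$. If $p\ne2$, we can linearize $R$ so that $\sigma_i$ changes only the sign of $t_i$. Then $B^R$ is regular, and the theorem follows.

Now let $p=2$, and assume that no tail has $j=0$. This holds if $\Aut(C)=R$. Put $A=B^R$ and $D_i=(\sigma_i-1)/t_i$. The operator $D_i:B\to B$ is $A$-linear, and
$$D_i(bb')=D_i(b)b'+\sigma_i(b)D_i(b').$$
So $v_i=(D_i\bmod\mathfrak m)$ is a tangent vector of $\Spec B$.

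\smallskip
{\bf Step 2: the $v_i$ are independent if and only if no component is loose.} The tail $E_i$ is ordinary or nodal. So $\sigma_i$ has jump $1$ at the attaching point, and $\sigma_i(x)=x/(1+x)$ for a suitable coordinate $x$. Let $y$ be a coordinate on the other branch, which lies on a component $Z$.

Let $\xi$ be the first order plumbing $xy=\epsilon$. Then $\sigma_i\xi$ is the plumbing $xy/(1+x)=\epsilon$, that is, $x(y-\epsilon)=\epsilon$. Hence $\sigma_i\xi-\xi$ is the first order deformation which moves the attaching point along $Z$. On the other hand $\sigma_i\xi-\xi=dt_i(\xi)\,v_i$, and $dt_i(\xi)\ne0$.

Thus, up to a nonzero factor, $v_i$ is the coboundary of $\partial/\partial y$ in $H^1(\tilde Z,T_{\tilde Z}(-\text{special points}))$, where $\tilde Z$ is the normalization. The direct sum of these spaces injects into the tangent space of $\Spec B$. So the linear relations among the $v_i$ correspond to vector fields on the curves $\tilde Z$ which vanish at the $s_Z$ special points carrying no tail. A nonzero such field exists exactly when $Z$ is loose.

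Apply this to a general curve with one tail. It has no loose component, because $2(g-1)-2+n>0$. It follows that the fixed scheme of $\sigma_i$ is reduced at the generic point of the divisor $t_i=0$.

\smallskip
{\bf Step 3: $A$ is regular if and only if the $v_i$ are independent.} For $c=1$ compare \cite{KL}. Put $N=2^c$. For $I\subset\{1,\dots,c\}$ let $D_I$ be the product of the $D_i$, $i\in I$, in increasing order, and let $\sigma_I=\prod_{i\in I}\sigma_i$. Over the fraction field, $D_I$ is a combination of the $\sigma_J$ with $J\subset I$. The coefficient of $\sigma_I$ is a unit divided by $\prod_{i\in I}t_i$. Therefore, for $b_1,\dots,b_N\in B$,
\begin{equation}\label{det}
\det(\sigma_Ib_j)=(\text{unit})\cdot(t_1\cdots t_c)^{N/2}\det(D_Ib_j).
\end{equation}

Suppose that $A$ is regular. Then $B$ is free over $A$, with a basis $b_1,\dots,b_N$. By Step 1 and the end of Step 2, the different of $B/A$ has divisor $t_1\cdots t_c=0$. So the discriminant $\det(\sigma_Ib_j)^2$ is a unit times $(t_1\cdots t_c)^N$. By \eqref{det}, $\det(D_Ib_j)$ is a unit. Hence the functionals $D_I\bmod\mathfrak m$ are independent, and in particular so are the $v_i$.

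Conversely, suppose that the $v_i$ are independent. Choose $u_j\in\mathfrak m$ with $v_i(u_j)=\delta_{ij}$, and put $u_J=\prod_{j\in J}u_j$.

We claim that $D_it_j\in(t_j)$. For $i\ne j$ this holds because $\sigma_it_j-t_j$ is divisible by both $t_i$ and $t_j$. For $i=j$ write $\sigma_it_i=\omega t_i$. Then $\omega\,\sigma_i(\omega)=1$, so $(\omega-1)^2\equiv0$ modulo the prime $(t_i)$, and the claim follows.

Thus the $D_i$ induce derivations of $B/(t_1,\dots,t_c)$. Modulo $\mathfrak m$, the element $D_Iu_J$ is therefore $0$ if $|J|>|I|$, and $\delta_{IJ}$ if $|J|=|I|$. So the matrix $(D_Iu_J)$ is invertible over $B$, and the $u_J$ form a basis of the extension of fraction fields. Write $b\in B$ as $\sum a_Ju_J$ with invariant coefficients. Applying all the $D_I$ shows that $a_J\in B$, hence $a_J\in A$. So $B$ is free over $A$, and $A$ is regular.
\end{proof}

\begin{lemma}\label{persist}
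Assume that $p\ne2$, or that $C$ has no loose component and no tail with $j=0$. If $\sigma\in R(C)$ and $(C',\sigma')$ is a generization of $(C,\sigma)$, then $\sigma'\in R(C')$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_I$. It suffices to show that $t_i$ vanishes on the fixed locus of $\sigma$ for each $i\in I$. For then these tails persist, and $\sigma'$ is the product of their involutions. For $p\neq2$ this follows from the linearization. For $p=2$ take the $u_j$ of Step 3. Writing $\sigma-1$ as a telescoping sum gives $\sigma u_j-u_j=\sum_{i\in I}c_{ij}t_i$, with $c_{ij}\equiv\delta_{ij}$ modulo $\mathfrak m$. The matrix $(c_{ij})_{i,j\in I}$ is invertible, which proves the claim.
\end{proof}

\section{The irreducible components of $\Sing(\Mbar_{g,n})$}

\begin{defin}
A \emph{star} is an admissible type with exactly one active component $X$, taken up to replacing $\ga$ by another generator of $G=\langle\ga\rangle$. We write $\Sigma$ for the set of special points of the normalization $\tilde X$, and $S_\Ga\subset\Mbar_{g,n}$ for the closure of the locus of curves of type $\Ga$.
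\end{defin}

In a star the inert components are smooth and pairwise disjoint. The dimension of $S_\Ga$ is given by \eqref{dim}.

\begin{defin}
A star is \emph{symmetric} if, for some numbering of the fixed points, the datum of $\tilde X$ is in the table of Section 3 and the corresponding permutation $\pi$ has the following properties.
\begin{enumerate}
\item It preserves $\Sigma$, fixes the marked points, and permutes the pairs of points which form the nodes of $X$.
\item It preserves the set of points at which each inert component $T$ is attached.
\item It moves such a point only if $T$ is rational and unmarked, or rational with two nodes and one marked point, or elliptic and unmarked with two nodes.
\end{enumerate}
\end{defin}

For $\ell=p$ the conditions are automatic in rows 6 and 7. Row 8 gives no symmetric star when $g+n\ge4$.

\begin{theo}\label{main}
Let $k$ be algebraically closed of characteristic $p\ge0$, and let $g\ge1$, $g+n\ge4$. The irreducible components of $\Sing(\Mbar_{g,n})$ are the following loci, and these are all distinct.
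\begin{itemize}
\item[(I)] The loci $S_\Ga$, where $\Ga$ is a star of any prime order $\ell$, with the following exceptions:
\begin{itemize}
\item[(a)] $\ell=2$ and the curves of type $\Ga$ have a tail;
\item[(b)] $\Ga$ is symmetric and $X$ is not a tail;
\item[(c)] $p=2$, $\ell=3$, $(g,n)=(4,0)$, and $X$ is an elliptic curve with three tails attached.
\end{itemize}
\item[(II)] If $p\ne2,3$: the locus of curves having a tail with $j=1728$.
\item[(III)] If $p=2$: the closures of the boundary strata of the following kind. All components are smooth, and all nodes lie on one component $Z$, which carries $b\ge1$ tails. Either $Z$ is elliptic with no further special point, or $Z$ is rational with exactly two further special points.
\end{itemize}
\end{theo}

\begin{proof}
All these loci lie in the singular locus, by Theorem \ref{points}.

\smallskip
{\bf Part 1: every component is in the list.} Let $C$ be the generic curve of a component, and put $R=R(C)$.

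Let $\alpha\in\Aut(C)\setminus R$ have prime order. For every generization $(C',\alpha')$ we have $\alpha'\notin R(C')$, so $[C']$ is singular, and hence is the same point as $[C]$. By Theorem \ref{pairs} we obtain:
\begin{equation}\label{key}
(C,\alpha)\text{ is the generic pair of an admissible type.}
\end{equation}

Assume first that $\Aut(C)\ne R$. If $C$ has a tail with $j=1728$, the component is the locus of such curves. This is (II) if $p\ne2,3$. If $p=2$ or $3$, then $1728=0$, and it is the star with $\ell=3$ in which $X$ is a tail.

Otherwise no tail has an automorphism of order $4$. We claim that there is then an element $\ga\notin R$ of prime order. An element of odd prime order in $\Aut(C)/R$ lifts to one of the same order. So let $\alpha\notin R$ with $\alpha^2\in R$. Then $\alpha^2$ is trivial on each tail preserved by $\alpha$. On two tails exchanged by $\alpha$, it is trivial on both or on neither. In the second case we multiply $\alpha$ by the involution of one of the two. This produces an involution outside $R$, and proves the claim.

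By \eqref{key}, $\ga$ satisfies (A1). So it is the product of its restrictions to the active components, each extended by the identity. One of these factors is not in $R$, and we replace $\ga$ by it. By \eqref{key} again, the component is $S_\Ga$ for a star $\Ga$. We now rule out the three exceptions.

(a) Let $\ell=2$, and let $E_i$ be a tail. Since $\ga\notin R$, this tail is inert, and it meets $X$. Then $\ga\sigma_i\notin R$ is an involution violating (A3) or (A4). This contradicts \eqref{key}.

(b) Let $\Ga$ be symmetric, with $X$ not a tail. The datum $(2;\emptyset)$ with $\ell=2$ would give $(g,n)=(3,0)$, so Lemma \ref{extra} provides an automorphism $\alpha$ of $\tilde X$. By symmetry it extends to an automorphism of $C$ of the same order, which is trivial on the inert components whose nodes it fixes. This extension is not in $R$.

By \eqref{key} and (A1), $\alpha$ fixes $\Sigma$ pointwise. So $(C,\alpha)$ and $(C,\ga)$ are generic in two stars with the same active component. By \eqref{dim}, the data of $\alpha$ and $\ga$ on $\tilde X$ have the same number of moduli. We show by \eqref{moduli} that they do not.
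\begin{itemize}
\item Let $\Sigma=\emptyset$, so that $g(X)=g\ge4$. The data in the table have at most $3$ moduli, while an involution has at least $\frac32(g-1)>3$. In row 5, $\ga$ has no moduli and $\alpha$ has $g-1$.
\item Let $\Sigma\ne\emptyset$. Then we are in row 4, 6 or 7, and $g(\tilde X)\ge2$ since $X$ is not a tail. The involution $\alpha$ has at least $2$ moduli. The datum of $\ga$ has at most one, unless it is $(1;1)$, which has two. In that case $g(\tilde X)=p$. Then $\alpha$ has at least three moduli if $p\ge3$, and also if $p=2$, when it is the hyperelliptic involution in genus $2$.
\end{itemize}

(c) This locus is properly contained in the locus of elliptic curves with three tails, which is of kind (III).

Assume next that $\Aut(C)=R$. Then $p=2$, and $C$ has a loose component $Z$ carrying $b$ tails. Suppose that $2g_Z-2+s_Z<0$. Then $Z\cong\PP^1$, $s_Z\le1$ and $b\ge2$. Apply Lemma \ref{absorb} to the product of the involutions of these tails, whose jumps are $1$. We get a generization with fewer nodes, and an involution which moves a component of arithmetic genus $b\geq2$. This generization is a singular point, a contradiction.

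So $2g_Z-2+s_Z=0$. Any deformation which preserves the nodes joining $Z$ to the other components keeps $Z$ loose. Hence $C$ has no other nodes and is generic in its stratum, which is of kind (III).

\smallskip
{\bf Part 2: every locus in the list is a component, and they are distinct.} The loci of curves having a tail with $j=0$, or with $j=1728$, have codimension $2$. They are components because $\Mbar_{g,n}$ is normal, and they differ if $p\neq2,3$.

Let $C$ be the generic curve of any other locus in the list. Its tails are generic. Let $C'$ be the generic curve of a component containing $[C]$. It has no tail with $j=0$ or $1728$, since tails specialize to tails. By Part 1 this component is of kind (I) or (III). We must show that it corresponds to the same entry of the list as $C$.

\emph{Suppose that $C$ belongs to a star $\Ga$.} We first show that $\Aut(C)=G\times R(C)$. The curve $\tilde X$ has positive genus, and the inert components are generic and independent of it. So every automorphism of $C$ preserves $X$. Let $A$ be the image of $\Aut(C)$ in $\Aut(\tilde X)$.

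If $A\ne G$, Proposition \ref{generic} shows that the datum is in the table and that $\pi|_\Sigma$ is induced by an automorphism of $C$. This automorphism can move an inert component only if it is an unmarked line with three nodes. As $|\Sigma|\le4$, there is at most one such line. So each inert component is preserved. By the facts recalled in Section 1, $\Ga$ is then symmetric, contrary to (b). Hence $A=G$, and the kernel of $\Aut(C)\to A$ is $R(C)$.

If $p=2$, then $C$ has no loose component. Indeed, no tail meets an inert component. If $X$ were loose, it would be elliptic with $g-1\ge3$ tails attached at fixed points, and $n=0$. That is excluded by (a) and (c). So $C'$ has no loose component either.

In every characteristic, therefore, $C'$ is generic in a star $\Ga'$, with an automorphism $\ga'\notin R(C')$. This specializes to an element of prime order of $G\times R(C)$, which by Lemma \ref{persist} is not in $R(C)$. By (a), either $\ell$ is odd or $R(C)=1$. So this element generates $G$, and $\Ga'=\Ga$ by Theorem \ref{pairs}.

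\emph{Suppose that $p=2$ and $C$ is of kind {\rm(III)}.} Let $T_j$ be the components other than $Z$ and the tails. There are at most two, they are disjoint, and we write $g_j,n_j$ for their genera and numbers of marked points. Counting parameters, we find that the stratum has dimension
\begin{equation}\label{stratum}
g+b-1+\sum_j(2g_j-2+n_j).
\end{equation}

We have $\Aut(C)=R(C)$. Indeed, an automorphism preserves $Z$ and each tail. It can be nontrivial on $Z$ only if $Z$ is rational, $b=1$, and the two further special points are exchanged. This requires a single $T_j$, either elliptic and unmarked or rational with one marked point. But then $g+n=3$. So the automorphism is trivial on $Z$, and hence on the $T_j$.

Let $C'$ be of kind (III), with loose component $Z'$ carrying $b'$ tails. These specialize to tails of $C$, so $b'\le b$, and the limit $W$ of $Z'$ contains $Z$. From $b'=w(W)\ge w(Z)=b$ we get $W=Z$. Thus all nodes of $C$ persist, and the two strata coincide.

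Finally, we show that $C'$ cannot belong to a star $\Ga'$ of the list. If it did, $\ga'$ would specialize to some $\sigma_I\in R(C)$. So $\ell=2$, and $C'$ has no tail by (a). By Lemma \ref{defect}, $d=|I|\le b$. The limit of the active component of $C'$ contains the tails indexed by $I$, and therefore $Z$. So each inert component of $C'$ specializes to one of the $T_j$.

If all the numbers $2g_j-2+n_j$ are nonnegative, then by \eqref{wilddim} $\dim\Ga'$ is at most \eqref{stratum}. This is impossible, since $C'$ is a generization of $C$ with no tail.

Otherwise there is a single $T_j$, a line with two nodes and one marked point. Then $g=b+1$ and $n=1$, and $C'$ is smooth by (A4). Its quotient has genus $g-|I|$, so \eqref{RH} gives $e=4|I|-2b$. Each tail indexed by $I$ has a fixed point which is smooth on $C$. Near that point the fixed scheme of the family is a horizontal divisor, so it contributes $2$ to $e$. The marked point specializes to $T_j$ and contributes another $2$. Hence $4|I|-2b\ge2|I|+2$, which contradicts $|I|\le b$.
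\end{proof}

\begin{rem}
The components of $\Sing(\mathfrak M_{g,n})$ come from the stars in (I) which have no nodes. In particular, for $g\ge4$, Cornalba's theorem extends to characteristic $p$ as follows. The tame components are those with $\ell\ne p$ whose datum is not in the table. The wild ones correspond to the admissible data other than $(2;\emptyset)$, $(1;1)$, $(0;2)$, $(0;3)$ and $(0;1,1)$.
\end{rem}

\begin{rem}\label{compare}
For $p=0$, $n=0$ and $g\geq4$, Theorem \ref{main} corrects \cite[Theorem 4.14]{Ca} in three respects.
\begin{enumerate}
\item The component (II) is missing there. Its generic curve has automorphism group $\ZZ/4$, whose only element of prime order is the tail involution. This component appears in \cite{FM}.
\item Stars of order $2$ with an inert tail are listed there, but they are not components, by (a).
\item There are more exceptions of kind (b) than the two given there. For example, take $y^2=x^\ell+1$ with $\ell\ge5$, attached to another curve at its point at infinity. This lies in the larger locus of hyperelliptic curves attached at a Weierstrass point.
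\end{enumerate}
\end{rem}

\section{Some open questions}

Apart from the smooth spaces $\Mbar_{0,n}$ and $\Mbar_{1,1}$, Theorem \ref{main} leaves out exactly four spaces: $\Mbar_{1,2}$, $\Mbar_{2,1}$, $\Mbar_2$ and $\Mbar_3$. Theorem \ref{pairs} applies to them, but Theorem \ref{points} fails, because there are further involutions which fix a divisor. For instance, if $p\ne2$, a general curve of genus $2$ with a tail attached at a Weierstrass point is a smooth point of $\Mbar_3$: its automorphism group is generated by two reflections. We have not carried out the case analysis needed for these four spaces.

It would also be interesting to extend Theorem \ref{pairs} to automorphisms of order $p^a$. This would require an analogue of Lemma \ref{absorb} for components on which only a proper subgroup acts trivially.

\end{document}
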